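\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{OldTheorem}{Theorem}
\renewcommand{\theOldTheorem}{\Alph{OldTheorem}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathcal T}

\title[Convergent rearrangements of Walsh--Fourier series]{On almost everywhere convergent rearrangements of Walsh--Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C10, 42C20}
\keywords{Walsh series, rearrangements, Garsia's theorem, Orlicz classes}

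\begin{document}
\begin{abstract}
We prove that the Walsh--Fourier series of every function in $L\log\log L$ can be rearranged to converge almost everywhere. This class is optimal: if $\liminf\psi(t)/\log\log t=0$, then $L\psi(L)$ contains a complex-valued function whose series diverges almost everywhere in every order. In Paley's order, convergence is known to fail already below $L\sqrt{\log L}$. Behind both statements is a sharp doubly logarithmic estimate for the best rearrangement of a Walsh polynomial.
\end{abstract}
\maketitle

\section{Introduction}

Let $\{\chi_k\}_{k\ge0}$ be the Walsh system in Paley's order, viewed as the characters of the dyadic group $\F_2^{\mathbb N}$. Functions may take complex values. For $f\in L^1$ and a permutation $\sigma$ of $\{0,1,\dots\}$ put
\[
S^*_\sigma f=\sup_m\Big|\sum_{k\le m}\hat f(\sigma(k))\chi_{\sigma(k)}\Big|.
\]
Given a nondecreasing $\psi:[0,\infty)\to[1,\infty)$, we write $L\psi(L)$ for the class of $f$ with $\int|f|\psi(|f|)<\infty$. The choice $\psi(t)=\log\log(e^e+t)$ gives $L\log\log L$.

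\begin{definition}
A class of integrable functions has the \emph{rearrangement property} if the Walsh--Fourier series of each of its members converges a.e.\ in some order, which may depend on the function.
\end{definition}

A bad order can destroy convergence even in $L^2$. The study of this effect through Weyl multipliers goes back to Ul'yanov \cite{Uly}, and Karagulyan \cite{Kar} showed that a rearrangement of the trigonometric system attains the Menshov--Rademacher bound in $L^2$. We are concerned with the opposite question of how much a good order can gain. The classical result is the following.

\begin{OldTheorem}[Garsia, \cite{Gar}]
Every orthogonal series with square summable coefficients has an a.e.\ convergent rearrangement.
\end{OldTheorem}

Lewko \cite{Lew} recently proved that this permutation cannot in general be chosen independently of the coefficients. Outside $L^2$ a random permutation is useless, and the convergence results known to us use the natural order.

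\begin{OldTheorem}[Sj\"olin--Soria, \cite{SS}]
The Walsh--Fourier series of every $f\in L\log L\log\log\log L$ converges a.e.
\end{OldTheorem}

\begin{OldTheorem}[Bochkarev, \cite{B2}]\label{TC}
If $\psi(t)=o(\sqrt{\log t})$, then some $f\in L\psi(L)$ has an everywhere divergent Walsh--Fourier series.
\end{OldTheorem}

The trigonometric counterparts are due to Antonov \cite{Ant} and Konyagin \cite{K1}, and the preprint \cite{OA} announces trigonometric convergence in $L\log L$. No fixed order can serve all of $L^1$.

\begin{OldTheorem}[Bochkarev, \cite{B1}]\label{TD}
For every uniformly bounded orthonormal system there is an integrable function whose Fourier series diverges on a set of positive measure.
\end{OldTheorem}

The function in Theorem \ref{TD} depends on the order, so two questions remain.

1) Can a rearrangement overcome the barrier in Theorem \ref{TC}?

2) Which classes $L\psi(L)$ have the rearrangement property?

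For uniform convergence of trigonometric series, the analogous problem of Ul'yanov was recently answered negatively by Castillo and Serra-Capizzano \cite{CS}, after a doubly logarithmic upper estimate of Konyagin \cite{K2}.

We write $a\lesssim b$ if $a\le Cb$ with an absolute constant $C$. All finite sets carry the uniform probability measure, denoted by $\Prob$, with mean $\E$. Our main result answers both questions.

\begin{theorem}\label{T1}
The class $L\psi(L)$ has the rearrangement property if and only if
\begin{equation}\label{cond}
\liminf_{t\to\infty}\frac{\psi(t)}{\log\log t}>0.
\end{equation}
More precisely:

\emph{(i)} the Walsh--Fourier series of every $f\in L\log\log L$ has a rearrangement converging to $f$ a.e.;

\emph{(ii)} if \eqref{cond} fails, there is $f\in L\psi(L)$ such that $S^*_\sigma f=\infty$ a.e.\ for every permutation $\sigma$.
\end{theorem}

The corresponding finite statement is also sharp.

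\begin{theorem}\label{T2}
Let $N=2^n$ be large, and consider polynomials $f$ in $\chi_0,\dots,\chi_{N-1}$ with $\|f\|_1\le1$.

\emph{(i)} For every such $f$ and every $\varepsilon>0$ there is $\sigma$ with $\Prob(S^*_\sigma f>C_\varepsilon\log\log N)\le\varepsilon$.

\emph{(ii)} There is such an $f$ with $\Prob(S^*_\sigma f>c\log\log N)\ge c$ for every $\sigma$, where $c>0$ is an absolute constant.
\end{theorem}

\begin{remark}
A finite power of the dyadic group is isomorphic to the dyadic group. Hence Theorem \ref{T1} holds for multiple Walsh series, with the same class in every dimension.
\end{remark}

\begin{remark}
The examples in the two parts (ii) are complex-valued, and the proof uses this: their real and imaginary parts have no common good order. We do not obtain a real-valued example. Nor do we determine the optimal class for the trigonometric system, since the proof of (i) depends on the supply of finite subgroups.
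\end{remark}

\begin{remark}
Several ideas are borrowed. Lemma \ref{Lhash} adapts the potential used for linear hashing by Jaber, Kumar and Zuckerman \cite{JKZ}. Lemma \ref{Ltree} is a weighted form of the Strahler ordering of a tree. The double logarithm arises as in Talagrand's random series \cite{Tal}. Spectra made of rank one matrices also occur in \cite{CS}, and imposing one order on two objects is central in \cite{Lew}. Lemma \ref{Lforce} is akin to the inverse theorems for Grassmann graphs \cite{KMS}, and Lemma \ref{Lcount} is the ``Occam's razor'' argument of learning theory. Lemma \ref{Lboch} is a quantitative variant of the method of \cite{B1}.
\end{remark}

\section{Random subspaces and ordered trees}

A polynomial in $\chi_0,\dots,\chi_{2^n-1}$ is a function on $\F_2^n$, and we index the characters by $\xi\in\F_2^n$. Consider a flag of subspaces $\{0\}=W_0\subset\dots\subset W_n=\F_2^n$, $\dim W_l=l$. The cosets of $W_l^\perp$ are the vertices of depth $l$ of a binary tree whose leaves are the frequencies. For a vertex $v$ of depth $l$ put $f[v]=\sum_{\xi\in v}\hat f(\xi)\chi_\xi$. Then
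\begin{equation}\label{pos}
|f[v]|\le\mathcal E_l|f|,
\end{equation}
where $\mathcal E_l$ is the average over cosets of $W_l$. An \emph{orientation} declares one child of each inner vertex to be first. It orders the leaves, and so defines a rearrangement.

\begin{lemma}\label{Lhash}
Let $|\hat f|\le\kappa$, and let the flag and the point $x$ be random. For $1\le l\le n$,
\[
\E\max_{v\text{ of depth }l}|f[v](x)|\lesssim l\kappa+2^{-l}\|f\|_2^2/\kappa .
\]
\end{lemma}

\begin{proof}
We may assume that $\hat f$ is real and $\kappa=1$. Put $U_i=W_{n-i}^\perp$, and let $\Xi_i$ be the mean of $\cosh f[v](x)$ over the cosets $v$ of $U_i$. Condition on $U_0,\dots,U_i$ and on $\chi_\xi(x)$, $\xi\in U_i$. This fixes $|f[v](x)|$ for these cosets. The space $U_{i+1}$ is obtained by adjoining a uniformly random $\zeta\notin U_i$. The sign $\chi_\zeta(x)$ is still random, and the product $f[v](x)f[v+\zeta](x)$ changes sign with it.

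Since $\cosh(a+b)+\cosh(a-b)=2\cosh a\cosh b$, the conditional mean of $\Xi_{i+1}$ is the average of $\cosh f[v](x)\cosh f[v'](x)$ over pairs $v\ne v'$. This is at most $\Xi_i^2$. By Jensen's inequality $\E\log\Xi_{i+1}\le2\,\E\log\Xi_i$, whence
\[
\E\log\Xi_{n-l}\le2^{-l}\sum_\xi(\cosh\hat f(\xi)-1)\le2^{-l}\|f\|_2^2 .
\]
Finally, $\exp\max_v|f[v](x)|\le2^{l+1}\Xi_{n-l}$.
\end{proof}

\begin{lemma}\label{Ltree}
For finitely many $j$, let there be given a weight $\eta_j\ge0$, a depth $l_j$, and a set of leaves $\Gamma_j$ having at most $K_j\ge1$ points in each vertex of depth $l_j$. For a path from the root to a leaf, let $N_j$ count its vertices of depth at least $l_j$ that meet $\Gamma_j$ and are left through the first child. There is an orientation such that, on every path,
\[
\sum_j\eta_jN_j\le\sum_j\eta_j(\log_2K_j+3).
\]
\end{lemma}

\begin{proof}
Let $c(v)$ be the sum of $\eta_j$ over the $j$ for which $v$ meets $\Gamma_j$ and has depth at least $l_j$. Put $H=0$ on the leaves. If $v$ has children $u,u'$ with $H(u)\le H(u')$, declare $u$ first and put $H(v)=\max(H(u)+c(v),H(u'))$. Then $H(\text{root})$ is the maximum of $\sum\eta_jN_j$.

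Walk down from the root as follows. If $H(v)=H(u')$, go to $u'$. Otherwise choose a child by a fair coin; in this case $H(v)\le c(v)+(H(u)+H(u'))/2$. Thus $H(\text{root})$ is at most the expected sum of $c(v)$ over the vertices where a coin is tossed. Count the tosses from depth $l_j$ on. A given leaf stays below the walk for $m$ tosses with probability at most $2^{-m}$. So the expected number of these tosses at vertices meeting $\Gamma_j$ is at most $\sum_{m\ge0}\min(1,K_j2^{-m})\le\log_2K_j+3$.
\end{proof}

\section{Proof of the convergence statements}

Put $\Phi(f)=\int|f|\log\log(e^e+|f|)$.

\begin{proposition}\label{Pup}
If $f$ is a function on $\F_2^n$ and $\Phi(f)\le\delta\le1/4$, then some $\sigma$ satisfies
$\Prob(S^*_\sigma f>1)\lesssim\delta\log(1/\delta)$.
\end{proposition}

\begin{proof}
Write $f=\sum_{j=0}^nf_j$, where $f_0=f\one_{|f|\le1}$ and $f_j=f\one_{2^{j-1}<|f|\le2^j}$ for $j\ge1$. Put
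\[
\theta_j=\frac{\delta}{(j+2)^2},\quad \eta_j=\|f_j\|_1+\theta_j,\quad h_j=\Big\lceil3\log_2\frac1{\theta_j}\Big\rceil,\quad l_j=j+h_j,\quad L_j=6l_j .
\]
Then $\|f_j\|_2^2\le2^j\eta_j$, $l_j\lesssim\theta_j^{-1/2}$, and
\begin{equation}\label{budget}
\sum_j\eta_jh_j\lesssim\delta\log(1/\delta).
\end{equation}
Let $\Gamma_{j,l}=\{\xi:|\hat f_j(\xi)|>\eta_j\max(l,L_j)^{-3}\}$. For $l\le L_j$ this set does not depend on $l$, and we call it $\Gamma_j$. Let $s_{j,l}$ be the part of $f_j$ with frequencies outside $\Gamma_{j,l}$, and let $m_{j,l}=\max_v|s_{j,l}[v]|$ over the vertices of depth $l$. Below, all depths are at most $n$.

Choose the flag and $x$ at random. Lemma \ref{Lhash} gives
\begin{equation}\label{small}
\E\sum_{l>l_j}m_{j,l}(x)\lesssim\sum_{l>l_j}\big(\eta_jl^{-2}+l^32^{j-l}\big)\lesssim\eta_j .
\end{equation}
With probability $1-O(\delta)$, the following hold for all $j$:
\begin{itemize}
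\item[(a)] $\|\mathcal E_l|f_j|\|_2\le2\eta_j$ and $\mathcal E_l|f_j|(x)\le2\eta_j$ for all $l\ge l_j$;
\item[(b)] if $l>L_j$, no vertex of depth $l-1$ contains two points of $\Gamma_{j,l}$;
\item[(c)] if $j\ge1$, then $f_j$ vanishes on $x+W_j$.
\end{itemize}
Indeed, a nonzero frequency lies in $W_l^\perp$ with probability at most $2^{-l}$. Hence $\mathcal E_l|f_j|$ has expected variance at most $2^{j-l}\eta_j$, and (a) fails with probability $O(2^{-h_j}/\eta_j)=O(\theta_j)$. For $l>L_j$ we have $|\Gamma_{j,l}|\le2^{l_j}l^6$, so (b) fails with probability at most $\sum_{l>L_j}4^{l_j}l^{12}2^{1-l}\lesssim\theta_j$. Finally, (c) fails with probability at most $2^j\Prob(f_j\ne0)\le2\|f_j\|_1$.

By \eqref{pos} and the first inequality in (a), which concerns only the flag, each vertex of depth $l_j$ contains at most $4L_j^6$ points of $\Gamma_j$. Orient the tree by Lemma \ref{Ltree}. Then $\sum\eta_jN_j\lesssim\sum\eta_jh_j$ on every path.

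Consider a path $v_0\supset\dots\supset v_n$, and let $u_l$ be the sibling of $v_l$. The partial sum of $f_j$ preceding the leaf $v_n$ is the sum of $f_j[u_l]$ over those $l$ for which $v_l$ is a second child. Let $k\ge l_j$ be the first depth at which $v_k$ misses $\Gamma_j$, or $k=n$ if there is none. We estimate this sum at $x$ in four ranges.

For $l\le j$ the terms vanish by (c) and \eqref{pos}. For $j<l\le l_j$ we bound them by $\mathcal E_l|f_j|(x)$.

For $l_j<l\le k$ the relevant indices form at most $N_j+1$ runs of consecutive integers. A run telescopes to a difference $f_j[v_a]-f_j[v_b]$, which is at most $4\eta_j$ in modulus by (a).

For $l>k$ one of $u_l,v_l$ misses $\Gamma_{j,l}$, by the choice of $k$ if $l\le L_j$ and by (b) otherwise. Hence $|f_j[u_l]|+|f_j[v_l]|\le|f_j[v_{l-1}]|+2m_{j,l}$. Summing, we see that this range contributes at most $2\eta_j+2\sum_{l>l_j}m_{j,l}(x)$.

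Thus, when (a)--(c) hold,
\[
S^*_\sigma f(x)\lesssim|f(x)|+\sum_j\Big(\sum_{j<l\le l_j}\mathcal E_l|f_j|(x)+\sum_{l>l_j}m_{j,l}(x)+\eta_jh_j\Big).
\]
By \eqref{budget} and \eqref{small} the right side has mean $O(\delta\log(1/\delta))$. Apply Markov's inequality and fix a suitable flag.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Since $\|f\|_\infty\le N$, we can apply Proposition \ref{Pup} to $f/(C_\varepsilon\log\log N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
The partial sums $S_{2^n}f$ are conditional expectations, so they tend to $f$ both a.e.\ and in the norm of $L\log\log L$. Choose $n_1<n_2<\cdots$ such that $g_k=S_{2^{n_{k+1}}}f-S_{2^{n_k}}f$ satisfies $\Phi(2^kg_k)\le4^{-k}$. By Proposition \ref{Pup}, the indices in $[2^{n_k},2^{n_{k+1}})$ can be ordered so that the partial sums of $g_k$ are bounded by $2^{-k}$ outside a set of measure $O(k4^{-k})$. List these blocks consecutively and apply the Borel--Cantelli lemma.
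\end{proof}

\section{A spectrum of rank one matrices}

We turn to the lower bound. The real part of our polynomial will force every good order to have a short approximate description. The imaginary part will be random, so that no such order can adapt to it.

Let $q=2^r$ be large, with $8\mid r$. Let $\F$ be the field with $q$ elements and $e:\F\to\{\pm1\}$ a nontrivial additive character. Put
\[
V=\F^{60},\qquad J=q^{57},\qquad K=q^3,\qquad \beta=q^{-20},
\]
so that $|V|=JK$. For a real function $p$ on $V$ let $\hat p(\xi)=\E_yp(y)e(\xi\cdot y)$ and $\|p\|_A=\sum_\xi|\hat p(\xi)|$.

Let $\mathcal P$ consist of the $p$ with $\|p\|_2\le1$ and at most $K^2$ nonzero coefficients. Then $\|p\|_A\le K$. Rounding the coefficients gives a uniform $K^{-2}$-net $\mathcal N\subset\mathcal P$ with $\log|\mathcal N|\le q^7$. Let $\mathbb P$ contain one nonzero vector from each line of $V$ through the origin, and put $d(t)=\operatorname{dist}(t,\{0,1\})$. The letter $c$ in an average ranges over $\F\setminus\{0\}$.

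\begin{lemma}\label{LX}
There is $X\subset\mathbb P$ with $|X|=J$ such that, for $X^*=\{cx:c\ne0,\ x\in X\}$,

\emph{(i)} each two-dimensional subspace of $V$ contains at most $120$ points of $X$;

\emph{(ii)} $|\E_{y\in X^*}e(\xi\cdot y)|\le\beta$ for all $\xi\ne0$;

\emph{(iii)} $\E_{X^*}d(p)^2\le\E_Vd(p)^2+1/q$ for all $p\in\mathcal P$.
\end{lemma}

\begin{proof}
Take a random $J$-element subset. There are at most $q^{120}$ two-dimensional subspaces, and each contains $121$ chosen points with probability at most $((q+1)q^{-2})^{121}$. By Hoeffding's inequality for sampling without replacement, (ii) fails for a given $\xi$ with probability at most $\exp(-q^{16})$. Likewise (iii), with $1/(2q)$ in place of $1/q$, fails for a given $p\in\mathcal N$ with probability at most $\exp(-q^{42})$. Take a union bound and pass from $\mathcal N$ to $\mathcal P$.
\end{proof}

Fix $X$ and put $\rho=|X^*|/|V|<q^{-2}$. The mean $\E_ce(c\,\xi\cdot x)$ equals $1$ or $-1/(q-1)$. Therefore (ii) gives
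\begin{equation}\label{samp}
|\E_{X^*}p-\E_Vp|\le\beta\|p\|_A,\qquad \E_{x\in X}\big|\E_cp(cx)-\E_Vp\big|\le3\|p\|_A/q .
\end{equation}
Let $\Pi$ be the projection onto functions with spectrum in $X^*$. Its matrix has diagonal entries $\rho$, and its other entries are at most $\rho\beta$ in modulus. So for $Z\subset V$ the operator norms satisfy
\begin{equation}\label{ST}
\|\one_Z\Pi\|^2=\|\Pi\one_Z\|^2\le\rho(1+\beta|Z|).
\end{equation}

Let $G\cong\F_2^{3600r}$ be the additive group of $60\times60$ matrices over $\F$, with characters $\chi_k(g)=e(\operatorname{tr}k^Tg)$. We use $2J$ indices $j=(i,x)\in\{1,2\}\times X$, and call $i$ the \emph{family} of $j$. Put
\[
k_{1,x}(y)=xy^T,\quad k_{2,x}(y)=yx^T,\qquad \pi_{1,x}g=g^Tx,\quad \pi_{2,x}g=gx .
\]
Then $\chi_{k_j(y)}(g)=e(y\cdot\pi_jg)$. Our spectrum is $\Lambda=\bigcup_jk_j(V)\setminus\{0\}$.

Two subspaces $k_j(V)$ of the same family meet only in $0$, and the corresponding maps $\pi_j$ are independent. Subspaces of different families meet in a line, $k_{1,x}(cx')=k_{2,x'}(cx)$. We call the nonzero points of these lines the \emph{overlap}; inside each $k_j(V)$ it corresponds to $y\in X^*$. For $j,j'$ in different families, $\pi_{j'}$ given $\pi_j$ is uniform on an affine hyperplane.

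Finally, define
\begin{equation}\label{Tdef}
\T p(\xi)=\frac1J\sum_{y\ne0}p(y)e(\xi\cdot y)=K\hat p(\xi)-\frac{p(0)}J .
\end{equation}
Then $\|\T p\|_1\le2\|p\|_A/J$ and $\|\T p\|_2^2\le K\|p\|_2^2/J$. The function $h_0=\sum_j(\T1)\circ\pi_j$ is real, has spectrum $\Lambda$, and $\|h_0\|_1\le4$.

\section{Subsets of the spectrum with bounded sums}

For $E\subset\Lambda$ let $S_E$ be the Fourier projection onto $E$, and put $m_j=\one_E\circ k_j$. We call $E$ \emph{admissible} if $|S_Eh_0|\le q^{1/4}$ outside a set of measure at most $\epsilon$. Here $\epsilon<1/100$ is a small absolute constant, fixed in the next proof.

\begin{lemma}\label{Lforce}
For every admissible $E$ there are $P_j\in\mathcal P$ with
\begin{equation}\label{force}
\E_j\|m_j-P_j\|_2^2+\E_j\E_{X^*}|m_j-P_j|^2\lesssim q^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $S_Eh_0=\sum_jF_j\circ\pi_j$, where $F_j=\T m_j=K\hat m_j$. The sets $H_j=\{|F_j|>1\}$ have at most $K^2$ points. Let $\Omega_0$ be the exceptional set. We first take a small absolute constant $\delta$, and then take $\epsilon$ small in terms of $\delta$.

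\emph{Step 1: enlarging the exceptional set.} Let $Y_j=\{\xi:\Prob(\Omega_0\mid\pi_j=\xi)>\delta\}$. Bessel's inequality in each family gives $\sum_j\Prob(Y_j)\le8\epsilon/\delta^2\le\delta/2$. Let
\[
\gamma_j(\xi)=\sum_{j'}\Prob(\pi_{j'}\in Y_{j'}\cap H_{j'}\mid\pi_j=\xi),
\]
where $j'$ runs over the other family. Then $\E\gamma_j\le\delta/2$. The nonconstant Fourier coefficients of $\gamma_j$ come from the overlap, so $\sum_j\operatorname{Var}\gamma_j\le\rho\delta$ by \eqref{ST}. Hence the sets $Y_j'=\{\gamma_j>\delta\}$ satisfy $\sum_j\Prob(Y'_j)\le4\rho/\delta$. Put
\[
Z_j=(Y_j\cup Y_j')\cap H_j,\qquad\Omega=\Omega_0\cup\bigcup_j\pi_j^{-1}(Z_j).
\]
Then $\Prob(\Omega)\le10\epsilon/\delta^2$ for large $q$, and
\begin{equation}\label{closed}
\Prob(\Omega\mid\pi_j=\xi)\le3\delta\qquad\text{if }\xi\notin Y_j\cup Y'_j .
\end{equation}
Indeed, $\Omega_0$ contributes at most $\delta$, the family of $j$ at most $\delta/2+4\rho/\delta$, and the other family at most $\gamma_j(\xi)+4q\rho/\delta$.

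Let $P_j\in\mathcal P$ be defined by $\hat P_j=\hat m_j\one_{Z_j}$, and put
\[
R_j=\T(m_j-P_j)=F_j\one_{V\setminus Z_j}+P_j(0)/J .
\]
Let $R^{(i)}$ be the sum of $R_j\circ\pi_j$ over family $i$. Put $R=R^{(1)}+R^{(2)}$ and $\tau^2=\|R^{(1)}\|_2^2+\|R^{(2)}\|_2^2$. Then $\E R=0$, and outside $\Omega$ the function $R$ differs from a constant by at most $q^{1/4}$. By Parseval's identity,
\begin{equation}\label{pars}
\E_j\|m_j-P_j\|_2^2\lesssim(\tau^2+1)/K,\qquad \E_j\E_{X^*}|m_j-P_j|^2\lesssim\tau^2/q .
\end{equation}
It remains to show that $\tau^2\lesssim q^{1/2}$.

\emph{Step 2: the two families do not cancel.} Off the overlap, $R^{(1)}$ and $R^{(2)}$ have disjoint spectra. On the overlap we use the inequality
\[
|m-a|+|m-b|\le|2m-a-b|+2d(a)+2d(b),\qquad m\in\{0,1\},\quad a,b\in\mathbb R .
\]
Together with Lemma \ref{LX}(iii), the bound $d(P_j)\le|m_j-P_j|$ and \eqref{pars}, it gives
\[
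\tau^2\lesssim\|R\|_2^2+q\,\E_j\E_{X^*}d(P_j)^2\lesssim\|R\|_2^2+q\tau^2/K+1 .
\]
Thus $\tau^2\lesssim\|R\|_2^2+1$, with a constant independent of $\delta$ and $\epsilon$.

\emph{Step 3: $R$ does not concentrate on $\Omega$.} For $y\in\mathbb P$, the part of $R^{(1)}$ with frequencies in $\{vy^T:v\in X^*\}$ has the form $O_y(gy)$. Here $O_y$ has spectrum in $X^*$ and coefficients at most $2K/J$, so $\|O_y\|_2^2\le4qK^2/J$. Expanding the square, we obtain
\begin{equation}\label{square}
R^{(1)}(g)^2\le\sum_{x\in X}R_{1,x}(g^Tx)^2+\sum_{y\in\mathbb P}O_y(gy)^2+Q(g).
\end{equation}
The term $Q$ collects the pairs of frequencies $xv^T,x'v'^T$ with $x\ne x'$ and $v,v'$ linearly independent. The pairs counted in both sums form a sum of squares, which has been dropped.

A frequency of $Q$ is a matrix of rank two whose column space contains $x$ and $x'$, and these vectors determine $v$ and $v'$. By Lemma \ref{LX}(i) it has at most $120^2$ representations. Hence $\|Q\|_2\le120\tau^2$ and $\E\one_\Omega Q\le120\,\Prob(\Omega)^{1/2}\tau^2$.

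On $Y_j\cup Y_j'$ we have $|R_j|\le2$. By \eqref{closed}, the integral over $\Omega$ of the first sum in \eqref{square} is at most $3\delta\tau^2+O(1)$.

For the second sum let $U_y=\{\zeta:\Prob(\Omega\mid gy=\zeta)>\delta\}$. The maps $g\mapsto gy$ are pairwise independent, so Bessel's inequality gives $\sum_y|U_y|\le|V|$ for small $\epsilon$. By \eqref{ST}, the integral over $\Omega$ of the second sum is at most
\[
\sum_y\big(\delta+\rho+\rho\beta|U_y|\big)\|O_y\|_2^2\le(\delta+\rho)\tau^2+4\beta q^2K^2 .
\]
The same estimates hold for $R^{(2)}$. By Step 2 we can therefore fix $\delta$ and $\epsilon$ so that $\Prob(\Omega)\le1/64$ and
\[
\E\one_\Omega R^2\le\tfrac14\|R\|_2^2+O(1).
\]
Since $\E R=0$, the constant that approximates $R$ outside $\Omega$ is at most $2q^{1/4}+\|R\|_2/4$ in modulus. Consequently
\[
\|R\|_2^2\le\tfrac14\|R\|_2^2+O(1)+\big(3q^{1/4}+\tfrac14\|R\|_2\big)^2 .
\]
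This gives $\|R\|_2^2\lesssim q^{1/2}$, and so $\tau^2\lesssim q^{1/2}$.
\end{proof}

The overlap lets us recover each family of approximants from a small part of the other one.

\begin{lemma}\label{Lcount}
There is a collection $\mathcal S$ of families $(\tilde P_j)_j$, $\tilde P_j\in\mathcal P$, with $\log|\mathcal S|\le q^{39}$, such that for every admissible $E$ some member satisfies
$\E_j\|m_j-\tilde P_j\|_2^2\lesssim q^{-1/2}$.
\end{lemma}

\begin{proof}
We may take $P_j\in\mathcal N$ in \eqref{force}. Choose a random sequence $X_0$ of $q^{30}$ points of $X$, and put
\[
D_x(p)=\E_{x'\in X_0}\E_c|p(cx')-P_{2,x'}(cx)|^2 .
\]
By \eqref{force} and the inequalities of Markov and Hoeffding, some $X_0$ satisfies both $\E_{x\in X}D_x(P_{1,x})\lesssim q^{-1/2}$ and $|\E_{x'\in X_0}\E_ce(c\,\xi\cdot x')|\le q^{-10}$ for all $\xi\ne0$.

Let $\tilde P_{1,x}$ minimize $D_x$ on $\mathcal N$, with ties broken by a fixed rule. Since $\|(\tilde P_{1,x}-P_{1,x})^2\|_A\le4K^2$, we get
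\[
\|\tilde P_{1,x}-P_{1,x}\|_2^2\le4D_x(P_{1,x})+4K^2q^{-10}.
\]
All the $\tilde P_{1,x}$ are determined by $X_0$ and $(P_{2,x'})_{x'\in X_0}$. These data take at most $(J|\mathcal N|)^{q^{30}}\le\exp(q^{38})$ values. The second family is treated in the same way.
\end{proof}

\section{Sums of independent random variables}

In this section $\varepsilon_i$ are random signs, independent of each other and of all other variables, and all sums are finite. The first lemma is standard.

\begin{lemma}\label{Lcf}
If the real variables $\zeta_i$ are independent and $\Prob(|\sum\varepsilon_i\zeta_i|\ge u)\le1/10$, then $\sum\E\min(\zeta_i^2,u^2)\lesssim u^2$.
\end{lemma}

\begin{proof}
For $0\le\lambda\le1/(2u)$ we have $\prod\E\cos\lambda\zeta_i\ge1/2$. By continuity all the factors are positive, so $\sum\E(1-\cos\lambda\zeta_i)\le\log2$. Now average over $\lambda$.
\end{proof}

\begin{lemma}\label{Lboch}
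Let $\ell$ be large, $B=2^{\ell^5}$ and $T=B\ell$. Let $z_i$ be independent random points of a finite set, and let $\nu$ be the sum of their distributions. Suppose that the real functions $w_1,\dots,w_T$ are orthogonal in $L^2(\nu)$ and satisfy
\[
|w_t|\le2/\ell,\qquad 1/(2\ell)\le\|w_t\|^2\le2/\ell .
\]
Then, with an absolute constant $c_0>0$,
\[
\Prob\Big(\max_{t\le T}\Big|\sum_i\varepsilon_i(w_1+\dots+w_t)(z_i)\Big|\ge c_0\log\ell\Big)\ge\frac1{12}.
\]
\end{lemma}

\begin{proof}
Split the indices into $B$ blocks of length $\ell$. Let $u_0=0,u_1,\dots,u_\ell$ be the partial sums within one block. At each point, assign a pair $s<t$ to the index at which $|u|$ is larger. This gives
\[
\sum_{s<t}\frac{(u_t-u_s)^2}{(t-s)^2}\lesssim\sum_t\sum_{h\ge1}\min\Big(\frac1{\ell^2},\frac{u_t^2}{h^2}\Big)\lesssim\frac1\ell\sum_t\min(|u_t|,\ell u_t^2).
\]
By orthogonality, the integral of the left side is $\gtrsim\log\ell$. So each block $b$ has a partial sum $v_b$ with $\int\min(|v_b|,\ell v_b^2)\,d\nu\ge A$, where $A$ is an absolute multiple of $\log\ell$. Let $a_b$ be $\ell v_b$ truncated to $[-1,1]$. Then $\langle v_b,a_b\rangle\ge A$ and $\|a_b\|\le R:=2\ell$.

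We next center the functions $a_b$ to remove their correlation. Let $\theta$ maximize $\log\sum_be^{\langle\theta,a_b\rangle}-\|\theta\|^2/R^2$. Let $p_b$ be the probabilities proportional to $e^{\langle\theta,a_b\rangle}$, and put $\bar a=\sum p_ba_b$. At the maximum $\bar a=2\theta/R^2$, so $\|\theta\|\le R^3/2$ and $p_b\le e^{R^4}/B$. Comparing $\theta$ with $\theta+\theta'$ gives, for every $\theta'$,
\[
\sum_bp_be^{\langle\theta',a_b-\bar a\rangle}\le e^{\|\theta'\|^2/R^2}.
\]
Put $\varphi_b=(a_b-\bar a)/2$, so that $|\varphi_b|\le1$ and $\|\varphi_b\|\le R$. The products $\Psi_b=\prod_i(1+\varepsilon_i\varphi_b(z_i))$ are probability densities, and $\E\Psi_b\Psi_{b'}\le e^{\langle\varphi_b,\varphi_{b'}\rangle}$. Taking $\theta'=\varphi_{b'}/2$, we obtain
\begin{equation}\label{riesz}
\E\Big(\sum_bp_b\Psi_b\Big)^2\le e^{1/4}.
\end{equation}

The $v_b$ are orthogonal and $\|v_b\|^2\le2$. Hence $\sum p_b\langle v_b,\bar a\rangle^2\le2R^2e^{R^4}/B\le1/2$. So $\langle v_b,\varphi_b\rangle\ge(A-1)/2$ for a set of blocks of $p$-measure at least $1/2$.

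Under the density $\Psi_b$ the pairs $(\varepsilon_i,z_i)$ remain independent, and $\sum_i\varepsilon_iv_b(z_i)$ has mean $\langle v_b,\varphi_b\rangle$ and variance at most $2$. For the blocks just selected, this sum exceeds $A/4$ with probability at least $2/3$. It is a difference of two of the partial sums in the statement. Thus the event $\mathcal A$ that their maximum is at least $A/8$ satisfies $\E\one_{\mathcal A}\sum p_b\Psi_b\ge1/3$. By \eqref{riesz}, $\Prob(\mathcal A)\ge e^{-1/4}/9>1/12$.
\end{proof}

\section{The main lemma}

Put
\[
\ell=\lfloor(\log q)^{1/10}\rfloor,\quad B=2^{\ell^5},\quad T=B\ell,\quad B'=q^{1/8},\quad M=c_0\log\ell-1 .
\]
Note that $T=q^{o(1)}$ and that $M$ is comparable to $\log\log q$.

\begin{lemma}\label{Lmain}
There is a real function $h_1$ on $G$ with $\|h_1\|_1\le8$ such that $\Prob(S^*_\sigma(h_0+ih_1)>M)>\epsilon$ for every $\sigma$.
\end{lemma}

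\begin{proof}
\emph{Step 1: choice of $h_1$.} To each $j$ attach $K/B$ atoms of weight $B/K$ and $K/B'$ atoms of weight $B'/K$. An atom is a uniformly random pair $(s,\varepsilon)\in V\times\{\pm1\}$. The atoms are independent, and $\omega$ denotes their collection. Let $\mu_j(y)$ be the weighted sum of $\varepsilon e(s\cdot y)$ over the atoms of $j$. Then $\|\mu_j\|_A\le2$ and $\E_\omega\mu_j(y)^2\le2B'/K$. For a family $\mathbf p=(p_j)_j$ put
\[
Y_\omega(\mathbf p)=\sum_j\T(p_j\mu_j)\circ\pi_j ,
\]
and for $T$ families put
\[
\Theta_\omega(\mathbf p_1,\dots,\mathbf p_T)=\E_g\min\Big(1,\big(\max_t|Y_\omega(\mathbf p_t)(g)|-M\big)_+\Big).
\]
If all $\mathbf p_t\in\mathcal S$, then by the $L^1$ bound for $\T$, changing one atom changes $\Theta_\omega$ by at most $4TK/J$. There are at most $4JK$ atoms. By McDiarmid's bounded differences inequality \cite{McD}, $\Theta_\omega$ deviates from its mean by more than $1/q$ with probability at most $2\exp(-q^{46}/(32T^2))$. There are at most $\exp(Tq^{39})$ such $T$-tuples. Using also Hoeffding's inequality for the $\mu_j(y)$, we can fix $\omega^*$ such that
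\begin{equation}\label{star}
|\Theta_{\omega^*}-\E_\omega\Theta_\omega|\le1/q\ \text{ on }\mathcal S^T,\qquad \max_{j,y}\mu_j(y)^2\le(\log q)^2B'/K .
\end{equation}
Let $h_1=Y_{\omega^*}(\mathbf p)$ with all $p_j=1$. Then $\|h_1\|_1\le8$, and the spectrum of $h_1$ lies in $\Lambda$.

\emph{Step 2: a good order is good for fresh atoms.} Suppose that some $\sigma$ violates the lemma. The Walsh functions are real, so outside a set of measure at most $\epsilon$ all partial sums of both $h_0$ and $h_1$ are bounded by $M$. In particular, every initial segment of the induced order on $\Lambda$ is admissible.

For $E\subset\Lambda$ put $\alpha_j(E)=\E_Vm_j$. Choose initial segments $\varnothing=E_0\subset E_1\subset\dots\subset E_T$ with
\[
\E_{x\in X}\alpha_{1,x}(E_t)=t/T+O(|V|^{-1}).
\]
Let $\mathbf m_t=(m_{t,j})_j$ be the family belonging to $E_t$, and let $\mathbf p_t\in\mathcal S$ be its approximant from Lemma \ref{Lcount}. Since $Y_{\omega^*}(\mathbf m_t)=S_{E_t}h_1$, we have $\Theta_{\omega^*}(\mathbf m_1,\dots,\mathbf m_T)\le\epsilon$. By Parseval's identity,
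\[
\|Y_\omega(\mathbf m_t)-Y_\omega(\mathbf p_t)\|_2^2\lesssim(\log q)^2B'q^{-1/2}\lesssim q^{-1/3},
\]
both for $\omega=\omega^*$ and on average over $\omega$. Together with \eqref{star}, this gives $\E_\omega\Theta_\omega(\mathbf m_1,\dots,\mathbf m_T)\le2\epsilon$.

The order is now fixed and $\omega$ is random. By \eqref{Tdef}, an atom of $j$ with weight $a$ contributes $\varepsilon aK\,\hat m_{t,j}(z)$ to $Y_\omega(\mathbf m_t)(g)$, where $z=\pi_jg+s$. Whatever $g$ is, these points $z$ are independent and uniform on $V$. Discarding independent symmetric summands at most doubles a tail probability. So for any set of atoms,
\begin{equation}\label{fresh}
\Prob\Big(\max_t\Big|\sum\varepsilon aK\,\hat m_{t,j}(z)\Big|\ge M+1\Big)\le4\epsilon<\frac1{12}.
\end{equation}

\emph{Step 3: the subspaces are filled at the same rate.} Fix $t$ and omit it from the notation. Apply \eqref{fresh} and Lemma \ref{Lcf} to the atoms of weight $B'/K$. With $\kappa=(M+1)/B'$ we get
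\[
\E_j\sum_\xi\min(\hat m_j(\xi)^2,\kappa^2)\lesssim M^2/B'\lesssim q^{-1/9}.
\]
Let $r_j$ be the part of $m_j$ whose coefficients exceed $\kappa$ in modulus. Then $\|r_j\|_A\le B'$ and $\E_j\|m_j-r_j\|_2^2\lesssim q^{-1/9}$. Take $P_j$ from Lemma \ref{Lforce} and apply the first bound in \eqref{samp} to $(P_j-r_j)^2$. It follows that $\E_j\E_{X^*}|m_j-r_j|^2\lesssim q^{-1/9}$ as well.

The second bound in \eqref{samp}, applied to $r_j$, now shows that the density $\E_c\one_E(cxx'^T)$ is close both to $\alpha_{1,x}(E)$ and to $\alpha_{2,x'}(E)$. The mean error over $x,x'\in X$ is $O(q^{-1/18})$. Therefore
\[
\E_{x,x'}|\alpha_{1,x}(E_t)-\alpha_{2,x'}(E_t)|\lesssim q^{-1/18},\qquad\text{and so}\qquad\E_x|\alpha_{1,x}(E_t)-t/T|\lesssim q^{-1/18}.
\]
Since $T=q^{o(1)}$, there is $X'\subset X$ with $|X'|\ge2J/3$ such that
\begin{equation}\label{rate}
\frac3{4T}\le\alpha_{1,x}(E_t\setminus E_{t-1})\le\frac5{4T}\qquad(x\in X',\ 1\le t\le T).
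\end{equation}

\emph{Step 4: the contradiction.} Keep only the atoms of weight $B/K$ with $j=(1,x)$, $x\in X'$. Regard their positions as random points $(x,z)\in X'\times V$. The sum $\nu$ of their distributions gives each point the mass $1/(BJ)$. Put
\[
w_t(x,z)=B\big(\hat m_{t,(1,x)}(z)-\hat m_{t-1,(1,x)}(z)\big).
\]
The sets $E_t\setminus E_{t-1}$ are disjoint, so the $w_t$ are orthogonal in $L^2(\nu)$. By \eqref{rate}, $|w_t|\le2/\ell$ and
\[
\|w_t\|^2=\frac BJ\sum_{x\in X'}\alpha_{1,x}(E_t\setminus E_{t-1})\in\Big[\frac1{2\ell},\frac2\ell\Big].
\]
As $M+1=c_0\log\ell$, Lemma \ref{Lboch} contradicts \eqref{fresh}.
\end{proof}

\section{Proof of the divergence statements}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Take the largest $r$ divisible by $8$ with $3600r\le n$. Identify $G$ with the first $3600r$ coordinates and put $f=(h_0+ih_1)/12$. Then $\|f\|_1\le1$, and Lemma \ref{Lmain} applies with $M$ comparable to $\log\log N$.
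\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
Since \eqref{cond} fails, there are large integers $n_k$ with $\psi(2^{n_k})\le8^{-k}\log n_k$. Put $a_k=2^k/\log n_k$, so that $a_k\le4^{-k}$. Take polynomials $f_k$ from Theorem \ref{T2}(ii) with $N=2^{n_k}$, and place them on disjoint blocks of coordinates. Let $\varrho_k$ be distinct Rademacher functions of coordinates outside these blocks, and set
\[
f=\sum_{k\ge1}a_k\varrho_kf_k .
\]
The summands have disjoint spectra. We have $|f|\le\max_k2^ka_k|f_k|$ a.e., and $2^ka_k|f_k|\le2^{n_k}$. Hence
\[
\int|f|\psi(|f|)\le\sum_k2^ka_k\psi(2^{n_k})\le1 .
\]

Suppose that for some $\sigma$ and $C$ the set $A=\{S^*_\sigma f\le C\}$ has positive measure. Let $A_k$ be its translate under the change of sign of $\varrho_k$. Subtracting the partial sums at two corresponding points isolates the $k$th summand. So on $A\cap A_k$ all partial sums of $a_kf_k$, in the induced order, are bounded by $C$.

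On the other hand, their maximum is $\gtrsim2^k$ on a set $D_k$ with $\Prob(D_k)\ge c$ that depends only on the $k$th block. Approximating $A$ by a cylinder set gives
\[
\Prob(A\setminus A_k)\to0,\qquad\Prob(A\cap D_k)-\Prob(A)\Prob(D_k)\to0 .
\]
Thus $A\cap A_k\cap D_k$ has positive measure for large $k$, which is a contradiction.
\end{proof}

Under \eqref{cond} we have $L\psi(L)\subset L\log\log L$, so (i) and (ii) together give the equivalence in Theorem \ref{T1}.

\end{document}
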